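\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,fullpage,parskip}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sym}{Sym}

\title{Fano fourfolds of large Picard rank without small contractions}
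\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We show that the smooth Fano fourfolds of Picard rank at least~7
  which have no small elementary contraction and are not products of surfaces
  form exactly three deformation families, of Picard ranks~7, 8 and~9.
  By work of Casagrande, every such fourfold is the blowup of a possibly nodal cubic fourfold
  along planes which meet pairwise in a point, and Secci has constructed examples.
  We determine all irreducible components of the space of smooth cubics with at most eight such planes.
  For six, seven and eight ordered planes there are 8, 22 and~58 components.
  In each case only one gives Fano fourfolds;
  the others come from Segre cubics, Eckardt points and Cayley octads.
  We also prove that nodal cubics give no further families.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

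\section{Introduction}
In \cite{Cas25} Casagrande proves that a smooth complex Fano fourfold of Picard rank~$\rho>9$
is a product of del Pezzo surfaces.
The top range left to classify is therefore~$\rho\in\{7,8,9\}$.
There the problem splits in two, according to whether the fourfold has a small elementary contraction.
If it has none, and is not a product of surfaces,
she shows that it is the blowup of a cubic fourfold along~$\rho-1$ planes which meet pairwise in a point.

In \cite{Sec26} Secci proves that such blowups can indeed be Fano, for all three values of~$\rho$.
These two results leave the number of deformation families open, for two reasons.
The cubic in Casagrande's theorem may have nodes, whereas Secci works with smooth cubics.
Moreover, as Secci points out in the footnote to \cite[Theorem~1.1]{Sec26},
the space of smooth cubics containing such planes may be reducible.

In this article we settle both points.
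This completes the classification up to deformation in the case without small contractions;
fourfolds with a small contraction are not considered here.

\begin{alphatheorem}
  \label{theorem:main}
  The smooth complex Fano fourfolds of Picard rank~$\rho\geq 7$
  which have no small elementary contraction and are not products of surfaces
  form exactly three deformation families, one for each~$\rho\in\{7,8,9\}$.

  More precisely, for each of these values of~$\rho$:
  \begin{enumerate}
    \item They are the fibres of one smooth projective family over an irreducible base,
      and they depend on~$21-\rho$ moduli.
    \item The general one is the blowup of a smooth cubic fourfold~$Z$ along~$\rho-1$ planes.
      The classes of these planes and the square of the hyperplane class
      span a primitive sublattice of~$\HH^4(Z,\ZZ)$.
  \end{enumerate}
\end{alphatheorem}

Table~\ref{table:families} lists some invariants.
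Apart from the number of moduli they follow from the usual blowup formulas, see also \cite{Sec26}.

The space of cubics does turn out to be reducible, as soon as there are five planes.
Let~$\cP_s$ be the space of smooth cubics~$Z\subset\PP^5$
together with~$s$ ordered planes~$A_1,\ldots,A_s\subset Z$,
any two of which meet in exactly one point.
Write~$h\in\HH^4(Z,\ZZ)$ for the square of the hyperplane class.

\begin{alphatheorem}
  \label{theorem:components}
  For~$1\leq s\leq 8$ the space~$\cP_s$ is smooth of pure dimension~$55-s$.
  Its components are distinguished by the saturation of~$\langle h,[A_1],\ldots,[A_s]\rangle$ in~$\HH^4(Z,\ZZ)$,
  and they are those listed in Table~\ref{table:components}.
  Thus~$\cP_s$ is irreducible for~$s\leq 4$,
  and has~$2$, $8$, $22$ and~$58$ components for~$s=5$, $6$, $7$ and~$8$.
  The blowup of~$Z$ along the planes can be a smooth Fano fourfold only on the main component.
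\end{alphatheorem}

\begin{table}[t]
  \centering
  \begin{tabular}{cccccc}
    \toprule
    $\rho$ & even Betti numbers & $\mathrm{h}^{3,1}$ & $\mathrm{h}^0(-K_X)$ & $K_X^4$ & moduli \\
    \midrule
    7 & 1, 7, 44, 7, 1 & 1 & 10 & 27 & 14 \\
    8 & 1, 8, 51, 8, 1 & 1 & 6 & 12 & 13 \\
    9 & 1, 9, 59, 9, 1 & 1 & 3 & 3 & 12 \\
    \bottomrule
  \end{tabular}
  \caption{The three families of Theorem~\ref{theorem:main}}
  \label{table:families}
\end{table}

\begin{table}[t]
  \centering
  \begin{tabular}{lccl}
    \toprule
    type & occurs for & number & class added in the saturation \\
    \midrule
    main & all~$s$ & 1 & none \\[2pt]
    Segre & $s\geq 5$ & $\binom{s}{5}$ & $\frac12\bigl(h+\sum_{i\in J}[A_i]\bigr)$, with~$|J|=5$ \\[2pt]
    Eckardt & $s=6$ & 1 & $\frac13\bigl(h+[A_1]+\cdots+[A_6]\bigr)$ \\[2pt]
    Cayley & $s=8$ & 1 & $\frac12\bigl([A_1]+\cdots+[A_8]\bigr)$ \\
    \bottomrule
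  \end{tabular}
  \caption{The components of~$\cP_s$ for~$s\leq 8$}
  \label{table:components}
\end{table}

We count components using lattices and the period map.
This method is due to Hassett \cite{Has00}, and was extended to lattices of higher rank by Yang--Yu \cite{YY21}.
Degtyarev--Itenberg--Ottem \cite{DIO23} apply it to bound the number of planes in a cubic.
What we add is the list of saturations,
the geometric identification of the non-primitive ones,
and the treatment of nodal cubics.

\paragraph{Structure of the paper}
Section~\ref{section:configurations} sets up the parameter spaces and recalls the results of Casagrande and Secci.
Section~\ref{section:tools} collects the facts we need on periods and lattices.
The components of~$\cP_s$ are determined in Section~\ref{section:classification},
see Theorem~\ref{theorem:classification}.
Each later section treats one type of component.
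The three non-primitive types are excluded in
Propositions~\ref{proposition:segre}, \ref{proposition:eckardt} and~\ref{proposition:cayley},
which finishes the proof of Theorem~\ref{theorem:components}.
Nodal cubics are dealt with in Proposition~\ref{proposition:smoothing},
and Theorem~\ref{theorem:main} is deduced in Section~\ref{subsection:conclusion}.

\section{Cubic fourfolds and their planes}
\label{section:configurations}
We work over~$\CC$, and fix an integer~$s$ with~$1\leq s\leq 8$.
All parameter spaces carry their reduced structure.
A \emph{node} is an ordinary double point.

\subsection{Configurations}
Consider the incidence variety
\[
  \cI_s=\{(Z;A_1,\ldots,A_s)\mid A_i\subset Z\}\subset|\cO_{\PP^5}(3)|\times\Gr(3,6)^s.
\]
It is the zero locus of a section of a bundle of rank~$10s$ on a smooth variety of dimension~$55+9s$.
Hence
\begin{equation}
  \label{equation:lower-bound}
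  \dim W\geq 55-s\quad\text{for every irreducible component~$W$ of~$\cI_s$.}
\end{equation}

\begin{definition}
  A \emph{configuration} is a point of~$\cI_s$
  such that~$Z$ has at most nodes and~$A_i\cap A_j$ is a single point for all~$i\neq j$.
  It is \emph{transverse} if these~$\binom{s}{2}$ points are distinct smooth points of~$Z$.

  The \emph{blowup} of a configuration is~$X=X_s$, where~$X_0=Z$
  and~$X_i$ is the blowup of~$X_{i-1}$ along the strict transform of~$A_i$.
  We write~$\cP_s\subset\cI_s$ for the set of configurations with~$Z$ smooth,
  and~$\cF_s\subset\cI_s$ for the set of configurations whose blowup is a smooth Fano fourfold.
\end{definition}

In this notation, the two results we start from read as follows.

\begin{theorem}[{Casagrande, \cite[Theorem~1.2]{Cas25}}]
  \label{theorem:casagrande}
  Let~$X$ be a smooth Fano fourfold of Picard rank~$\rho\geq 7$
  which has no small elementary contraction and is not a product of surfaces.
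  Then~$\rho\leq 9$, and~$X$ is the blowup of a configuration in~$\cF_{\rho-1}$.
\end{theorem}

\begin{theorem}[{Secci, \cite[Theorems~1.1 and~1.5]{Sec26}}]
  \label{theorem:secci}
  For every~$s\leq 8$ there is a configuration in~$\cP_s\cap\cF_s$
  whose blowup has no small contraction.
\end{theorem}

\subsection{The blowup}
We first check that the Fano condition forces transversality.

\begin{lemma}
  \label{lemma:transverse}
  Every configuration in~$\cF_s$ is transverse,
  and each node of its cubic lies on exactly one of the planes.
\end{lemma}

\begin{proof}
  Each node lies on some plane, because~$X$ is smooth.
  Suppose that~$p\in Z$ lies on at least~$r$ planes,
  where~$r=3$ if~$p$ is a smooth point and~$r=2$ if~$p$ is a node.
  We work over a neighbourhood of~$p$.
  We can thus discard the planes which miss~$p$, and assume that~$p\in A_1\cap\cdots\cap A_r$.

  We claim that the following hold.
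  \begin{itemize}
    \item The fibre~$F$ of~$X_{r-1}$ over~$p$ is a surface, along which~$X_{r-1}$ is smooth.
    \item The strict transform~$\widetilde{A}_r\subset X_{r-1}$ is smooth along~$F$.
    \item The surface~$F$ is covered by curves~$C$ which meet~$\widetilde{A}_r$ and satisfy~$-K_{X_{r-1}}\cdot C=1$.
  \end{itemize}

  Let~$p$ be a smooth point. The three planes are pairwise transverse at~$p$.
  So there are analytic coordinates~$(u,w)\in\CC^2\times\CC^2$
  in which they are~$\{w=0\}$, $\{u=0\}$ and~$\{u=w\}$.
  Then~$X_2$ is locally~$\Bl_0\CC^2\times\Bl_0\CC^2$, and~$\widetilde{A}_3$ is the diagonal.
  We take for~$C$ the rulings of~$F=\PP^1\times\PP^1$.

  Let~$p$ be a node.
  Choose affine coordinates~$(x,z)\in\CC^3\times\CC^2$ centred at~$p$,
  with~$A_1=\{x=0\}$ and~$Z=\{\sum_a x_aq_a(x,z)=0\}$.
  On~$\Bl_{A_1}\CC^5$ write~$x=ty$ with~$[y]\in\PP^2$.
  Then~$X_1$ is given by~$\sum_a y_aq_a(ty,z)=0$, and~$F=\{t=z=0\}\cong\PP^2$.
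  If~$X_1$ were singular at~$[y]\in F$,
  the quadratic part of the equation of~$Z$ would vanish on~$\CC y\times\CC^2$.
  This is impossible for a non-degenerate form in five variables.
  By adjunction~$-K_{X_1}$ restricts to~$\cO(1)$ on~$F$.
  Finally~$\widetilde{A}_2=\Bl_pA_2$ meets~$F$ in a line, and we take for~$C$ the lines in~$F$.
  This proves the claim.

  It follows that~$X_r$ is smooth over~$p$,
  and that the strict transform~$C'\subset X_r$ of a general~$C$ has~$-K_{X_r}\cdot C'\leq 0$.
  The strict transforms of the remaining planes meet the fibre over~$p$ in dimension at most one,
  so they do not contain a general~$C'$.
  The morphism~$X\to X_r$ is an isomorphism away from these transforms,
  and its relative canonical divisor is effective.
  So the strict transform of~$C'$ in~$X$ has anticanonical degree at most zero, a contradiction.
\end{proof}

\begin{lemma}
  \label{lemma:open}
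  The subset~$\cF_s\subset\cI_s$ is open,
  and the blowups form a smooth projective family over it.
\end{lemma}

\begin{proof}
  Having at most nodes is an open condition on~$Z$.
  A transverse intersection of two surfaces at a smooth point of a fourfold persists under deformation,
  and two planes with an isolated common point have no other common point.
  So the transverse configurations form an open subset~$B\subset\cI_s$.

  Let~$\mathcal{Z}\subset\PP^5\times B$ be the universal cubic.
  Blow up the~$i$th universal plane in~$\PP^5\times B$,
  and let~$\mathcal{Z}_i$ be the pullback of~$\mathcal{Z}$ minus the exceptional divisor.
  This is a relative Cartier divisor over~$B$, with fibres~$\Bl_{A_i}Z$.
  Let~$\mathcal{X}$ be the fibre product of~$\mathcal{Z}_1,\ldots,\mathcal{Z}_s$ over~$\mathcal{Z}$.
  Locally on~$\mathcal{Z}$ at most two of the factors differ from~$\mathcal{Z}$.
  Where two do, $\mathcal{X}$ is analytically an open subset of~$\Bl_0\CC^2\times\Bl_0\CC^2\times B$.
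  Hence~$\mathcal{X}\to B$ is flat and projective,
  and its fibres are the blowups of the configurations, cf.~\cite[Lemma~2.10]{Cas25}.

  Being a smooth Fano variety is an open condition in such a family.
  As~$\cF_s\subset B$ by Lemma~\ref{lemma:transverse}, we are done.
\end{proof}

Consider a transverse configuration in~$\cP_s$.
Then~$-K_X=3H-\sum_iE_i$, where~$H$ is the hyperplane class and~$E_i$ is the preimage of~$A_i$.
So for an irreducible curve~$C\subset Z$ which lies in none of the planes,
the strict transform~$\widetilde{C}\subset X$ satisfies
\begin{equation}
  \label{equation:degree}
  -K_X\cdot\widetilde{C}\leq 3\deg C-\#\{i\mid C\cap A_i\neq\emptyset\}.
\end{equation}

\section{Tools from Hodge theory and lattices}
\label{section:tools}

\subsection{Periods}
For a smooth cubic fourfold~$Z$,
the lattice~$\HH^4(Z,\ZZ)$ is unimodular of signature~$(21,2)$,
we have~$h^2=3$, and~$h^\perp$ is even \cite[\S2]{Has00}.
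Applying the last fact to~$3z-(z\cdot h)h$ shows that~$h$ is \emph{characteristic}, i.e.,
\[
  z^2\equiv z\cdot h\pmod 2\quad\text{for all~$z$.}
\]
Fix an abstract copy~$(\Lambda,h)$ of this pair.
A \emph{marking} of~$Z$ is an isometry~$\HH^4(Z,\ZZ)\cong\Lambda$ preserving~$h$.
The line~$\HH^{3,1}(Z)$ of a marked cubic gives a point of
\[
  \Omega=\{[\omega]\in\PP(h^\perp\otimes\CC)\mid\omega^2=0,\ \omega\cdot\overline{\omega}<0\}.
\]
Let~$\Omega^\circ\subset\Omega$ be the complement of the hyperplanes~$z^\perp$, for~$z\in\Lambda$ with~$z^2=2$.
These hyperplanes form a locally finite arrangement.
A Hodge class of square~2 has~$z\cdot h\in\{0,\pm2\}$,
so they are Hassett's divisors of discriminants~6 and~2.

\begin{theorem}[Voisin, Laza, Looijenga]
  \label{theorem:torelli}
  The period map is a bijection from isomorphism classes of marked smooth cubic fourfolds to~$\Omega^\circ$.
  Locally on the space of smooth cubics in~$\PP^5$ it is a holomorphic submersion.
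\end{theorem}
Injectivity is due to Voisin \cite{Voi86}, and the image is determined in \cite{Laz10,Loo09}.
See \cite[Chapter~6]{Huy23} for the version with markings.

We also need the following description of planes, see \cite{Voi86} and \cite[\S2]{DIO23}.
\begin{proposition}
  \label{proposition:planes}
  On a smooth cubic fourfold, $A\mapsto[A]$ is a bijection
  from planes to integral Hodge classes~$z$ with~$z^2=3$ and~$z\cdot h=1$.
  Two distinct planes have intersection number~$0$, $1$ or~$-1$,
  according to whether they are disjoint, meet in a point, or meet in a line.
\end{proposition}

\subsection{Embeddings of lattices}
The discriminant form of an even lattice~$T$
is the quadratic form~$q_T\colon T^\vee/T\to\QQ/2\ZZ$ induced by~$t\mapsto t^2$.
The following combines \cite[Corollaries~1.9.4, 1.10.2 and~1.13.5, and Theorem~1.14.2]{Nik79}.

\begin{theorem}[Nikulin]
  \label{theorem:nikulin}
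  Let~$q$ be the discriminant form of an even lattice of signature~$(a_+,a_-)$,
  and assume that its underlying group is generated by~$\ell$ elements.
  Let~$t_+,t_-\geq 1$ satisfy~$t_++t_-\geq\ell+3$ and~$t_+-t_-\equiv a_+-a_-\pmod 8$.
  Then up to isometry there is exactly one even lattice~$T$ of signature~$(t_+,t_-)$ with~$q_T\cong q$.
  Every isometry of~$q_T$ lifts to~$T$,
  and the hyperbolic plane~$U$ is an orthogonal summand of~$T$.
\end{theorem}

We will apply it in the following form.

\begin{lemma}
  \label{lemma:embedding}
  Let~$N$ be a positive definite lattice of rank~$r\leq 9$, with a characteristic vector~$v$ of square~$3$.
  Then there is a primitive embedding~$N\hookrightarrow\Lambda$ sending~$v$ to~$h$.
  It is unique up to isometries of~$(\Lambda,h)$,
  and~$U$ is an orthogonal summand of~$N^\perp$.
\end{lemma}

\begin{proof}
  Consider a primitive embedding of~$N$ in any unimodular lattice of signature~$(21,2)$
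  in which~$v$ is characteristic.
  Then~$T=N^\perp$ is even of signature~$(21-r,2)$.
  The ambient lattice is obtained from~$N\oplus T$ by gluing along an isomorphism~$N^\vee/N\cong T^\vee/T$.
  As~$v$ is characteristic, this isomorphism identifies~$q_T$ with
  \[
    q(n)=n\cdot v-n^2\bmod 2.
  \]
  The group~$N^\vee/N$ is generated by~$r$ elements, and~$23-r\geq r+3$.
  By Theorem~\ref{theorem:nikulin}, the complements of two such embeddings
  are isometric in a way compatible with the gluing.
  So the two embeddings are isomorphic, and~$U$ is a summand of~$T$.

  For existence, consider~$N(-1)\oplus\ZZ^3$, where~$\ZZ^3$ has orthonormal basis~$e_1,e_2,e_3$.
  The vector~$c=v+e_1+e_2+e_3$ is characteristic of square zero,
  and~$\langle c,e_1\rangle$ is unimodular of signature~$(1,1)$.
  Its orthogonal complement~$L$ is therefore even, of signature~$(2,r-1)$.
  The projection of~$n\in N^\vee$ to~$L^\vee$ is~$n+(n\cdot v)(e_1-c)$, which has square~$(n\cdot v)^2-n^2$;
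  here~$n\cdot v$ and~$n^2$ are computed in~$N$.
  Thus~$q_L\cong q$.
  Since~$3-r\equiv 19-r\pmod 8$,
  Theorem~\ref{theorem:nikulin} gives an even lattice~$T$ of signature~$(21-r,2)$ with~$q_T\cong q$.
  Gluing~$N$ and~$T$ gives a unimodular lattice~$\Lambda'$ of signature~$(21,2)$ in which~$v$ is characteristic.
  Finally~$(\Lambda',v)\cong(\Lambda,h)$, by the first paragraph applied to the lattice~$\ZZ v$.
\end{proof}

\section{Classification of the components}
\label{section:classification}
Let~$M$ be the lattice with basis~$v_0,\ldots,v_s$, where~$v_i^2=3$ and~$v_i\cdot v_j=1$ for~$i\neq j$.
For~$z=\sum_ia_iv_i$ in~$M\otimes\QQ$, put~$\sigma=\sum_ia_i$. Then
\begin{equation}
  \label{equation:form}
  z\cdot v_j=2a_j+\sigma,\qquad z^2=2\sum_ia_i^2+\sigma^2.
\end{equation}
In particular~$M$ is positive definite. Its determinant is~$2^s(s+3)$.

\subsection{Local structure}
By Proposition~\ref{proposition:planes}, the set~$\cP_s$ is open in~$\cI_s$.
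Each of its points gives an embedding
\[
  M\hookrightarrow\HH^4(Z,\ZZ),\qquad v_0\mapsto h,\quad v_i\mapsto[A_i].
\]
We view the saturation of the image as an overlattice~$N\subset M\otimes\QQ$ of~$M$.
It is locally constant on~$\cP_s$.
We write~$\cP_s(N)$ for the open and closed subset on which it equals~$N$.

\begin{lemma}
  \label{lemma:local}
  Near each point, $\cP_s$ projects isomorphically onto
  the locus in~$|\cO_{\PP^5}(3)|$ where the classes~$[A_1],\ldots,[A_s]$ remain Hodge.
  This locus is smooth of dimension~$55-s$.
\end{lemma}

\begin{proof}
  The locus is the preimage under the period map of~$\Omega\cap\PP(M^\perp\otimes\CC)$,
  which is smooth of codimension~$s$ in~$\Omega$.
  So it is smooth of dimension~$55-s$, by Theorem~\ref{theorem:torelli}.

  The normal bundle of a plane~$A\subset Z$ is the kernel of a map~$\cO_A(1)^{\oplus3}\to\cO_A(3)$,
  given by three conics without a common zero.
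  These form a regular sequence, so they have no linear syzygy,
  and the normal bundle has no sections.
  Hence the projection from~$\cP_s$ is unramified.
  It embeds the germ of~$\cP_s$ in the germ of the Hodge locus,
  and the two germs agree by \eqref{equation:lower-bound}.
\end{proof}

\subsection{The possible saturations}
For a subset~$S\subset\{0,\ldots,s\}$ write~$x_S=\frac12\sum_{i\in S}v_i$.
We define the overlattices
\[
  \begin{aligned}
    N_J&=M+\ZZ x_{\{0\}\cup J} &&\text{for~$J\subset\{1,\ldots,s\}$ with~$|J|=5$,}\\
    N_{\mathrm{Eck}}&=M+\ZZ\cdot\tfrac13(v_0+\cdots+v_6) &&\text{for~$s=6$,}\\
    N_{\mathrm{Cay}}&=M+\ZZ x_{\{1,\ldots,8\}} &&\text{for~$s=8$.}
  \end{aligned}
\]

\begin{proposition}
  \label{proposition:overlattices}
  The integral overlattices of~$M$ in which~$v_0$ is characteristic,
  and which contain no vector of square~$2$,
  are exactly~$M$, the~$N_J$, $N_{\mathrm{Eck}}$ and~$N_{\mathrm{Cay}}$.
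\end{proposition}

\begin{proof}
  Let~$N$ be such an overlattice. We use \eqref{equation:form} throughout.

  \emph{Elements of order~$2$.}
  An element of order~2 in~$N/M$ is represented by some~$x_S$.
  Its pairing with~$M$ is integral, so~$|S|=2k$ is even, with~$1\leq k\leq 4$.
  Then~$x_S^2=k(k+1)$ is even, so~$x_S\cdot v_0$ is even too.
  This means that~$0\in S$ precisely when~$k$ is odd.
  For~$k=1$ we have~$x_S^2=2$.
  For~$k=2$, changing two signs in~$x_S$ gives a vector of~$N$ of square~2.
  So either~$S=\{0\}\cup J$ with~$|J|=5$, or~$s=8$ and~$S=\{1,\ldots,8\}$.

  The symmetric difference of two distinct sets of the first kind avoids~0 and has at most six elements.
  The symmetric difference of sets of different kinds has four elements.
  Neither is allowed, so~$N/M$ has at most one element of order~2.

  \emph{Elements of order~$4$.}
  Let~$w=\frac14\sum_ib_iv_i$ have order~4 in~$N/M$.
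  Integrality of the~$w\cdot v_j$ forces the~$b_j$ to have the same parity, so they are all odd.
  Then~$2w\equiv x_{\{0,\ldots,s\}}$ modulo~$M$, and hence~$s=5$.
  We may assume that~$b_i=\pm1$, and integrality gives~$\sum_ib_i\in\{\pm2,\pm6\}$.
  If the sum is~$\pm6$, then~$w^2=3$ and~$w\cdot v_0=\pm2$, so~$v_0$ is not characteristic.
  If it is~$\pm2$, then~$w^2=1$.
  In that case~$w\cdot v_0$ is odd, hence equal to~$\pm1$, and~$(v_0\mp w)^2=2$.
  So there are no elements of order~4.

  \emph{Elements of odd order.}
  Let~$w=\frac1p\sum_ib_iv_i$ have odd prime order~$p$.
  Integrality of the~$w\cdot v_j$ forces all~$b_j$ to be congruent modulo~$p$.
  So we may take~$w=\frac1p\sum_iv_i$, and then~$p$ divides~$s+3$.
  As~$w^2=(s+1)(s+3)/p^2$ is an integer, $p^2$ divides~$s+3$.
  Thus~$s=6$ and~$p=3$.
  The square of the index~$[N:M]$ divides~$\det M=2^6\cdot9$, so the odd part of~$N/M$ has order~3.
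  If~$N$ also contained some~$x_{\{0\}\cup J}$,
  then~$w-x_{\{0\}\cup J}+v_j$ would have square~2 for~$j\in J$.
  We conclude that~$N$ is on the list.

  \emph{The converse.}
  The three extra generators pair integrally with~$M$.
  Their values of~$(z^2,z\cdot v_0)$ are~$(12,4)$, $(7,3)$ and~$(20,4)$.
  So the lattices on the list are integral, and~$v_0$ is characteristic in them.
  Non-zero vectors of~$M$ have square at least~3.
  The same holds for vectors with at least six coefficients in~$\frac12+\ZZ$.
  Finally, let~$s=6$ and~$w=\frac13\sum_iv_i$,
  and let~$z=\sum_ia_iv_i\in M$ have coefficient sum~$\sigma$. Then
  \[
    (w+z)^2=7+6\sigma+2\sum_ia_i^2+\sigma^2\geq 7-4|\sigma|+\sigma^2\geq 3.\qedhere
  \]
\end{proof}

\begin{theorem}
  \label{theorem:classification}
  The irreducible components of~$\cP_s$ are the~$\cP_s(N)$,
  where~$N$ runs over the lattices in Proposition~\ref{proposition:overlattices}.
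\end{theorem}

\begin{proof}
  The saturation at a point of~$\cP_s$ consists of Hodge classes.
  By Theorem~\ref{theorem:torelli} it has no vector of square~2, so it is one of these lattices.
  Since~$\cP_s$ is smooth, it remains to show that each~$\cP_s(N)$ is non-empty and connected.

  Fix an embedding~$N\subset\Lambda$ as in Lemma~\ref{lemma:embedding}, and write~$N^\perp=U\oplus T'$.
  The manifold~$\Omega\cap\PP(N^\perp\otimes\CC)$ has two connected components.
  They are exchanged by the isometry of~$\Lambda$ which is~$-1$ on~$U$ and~$+1$ on~$U^\perp$,
  and this isometry fixes~$N$ pointwise.
  Let~$D$ be the intersection of one of the components with~$\Omega^\circ$.
  As~$N$ has no vector of square~2,
  we have removed a locally finite union of proper analytic subsets.
  So~$D$ is non-empty and connected.

  By Theorem~\ref{theorem:torelli}, a point of~$D$ determines a marked smooth cubic.
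  By Proposition~\ref{proposition:planes},
  the classes~$v_1,\ldots,v_s$ are represented by unique planes, which meet pairwise in a point.
  So a point of~$D$ determines a~$\PGL_6$-orbit in~$\cP_s(N)$.
  Every orbit arises in this way,
  by the uniqueness in Lemma~\ref{lemma:embedding} and the isometry above.
  Orbits are connected, so we obtain a surjection from~$D$ to the set of connected components of~$\cP_s(N)$.
  It is locally constant, by Lemma~\ref{lemma:local} and because the period map is a submersion.
  Hence~$\cP_s(N)$ has exactly one component.
\end{proof}

\section{The components \texorpdfstring{$\cP_s(N_J)$}{P(NJ)}: Segre cubics}
\label{section:segre}
On these components the cubic contains an extra plane, which prevents the blowup from being Fano.

\begin{proposition}
  \label{proposition:segre}
  The component~$\cP_s(N_J)$ does not meet~$\cF_s$.
\end{proposition}

\begin{proof}
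  We may assume that~$J=\{1,\ldots,5\}$. The class
  \[
    y=\tfrac12(v_0-v_1-v_2-v_3+v_4+v_5)\in N_J
  \]
  satisfies~$y^2=3$, $y\cdot v_0=1$, and~$y\cdot v_i=-1$ for~$i=1,2,3$.
  By Proposition~\ref{proposition:planes} it is the class of a plane~$\Pi\subset Z$,
  different from all the~$A_i$, which meets each of~$A_1,A_2,A_3$ in a line.
  A general line in~$\Pi$ thus meets three of the planes.
  For a configuration in~$\cF_s$ this contradicts Lemma~\ref{lemma:transverse} and \eqref{equation:degree}.
\end{proof}

\begin{remark}
  The name comes from the case~$s=5$.
  The Segre cubic threefold is the image of the blowup of~$\PP^3$ in five general points
  under~$|2L-\sum_iE_i|$, where~$L$ is the class of a plane.
  The~$E_i$ map to five planes which meet pairwise in a point.
  If the Segre cubic is a hyperplane section of~$Z$,
  these planes therefore make~$h+\sum_i[A_i]$ divisible by~2.
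  Smooth cubics with such a section depend on~$5+24+21=50$ parameters,
  so they are dense in~$\cP_5(N_J)$.
\end{remark}

\section{The component \texorpdfstring{$\cP_6(N_{\mathrm{Eck}})$}{P(NEck)}: Eckardt points}
\label{section:eckardt}
An Eckardt point of~$Z$ is the vertex of a hyperplane section which is a cone over a cubic surface.
Cubic fourfolds with such a point are studied in \cite{LPZ18}.

\begin{proposition}
  \label{proposition:eckardt}
  For every configuration in~$\cP_6(N_{\mathrm{Eck}})$ the six planes have a common point.
  In particular, this component does not meet~$\cF_6$.
\end{proposition}

\begin{proof}
  Let~$f(x_1,\ldots,x_4)$ define a smooth cubic surface, and let~$\ell_1,\ldots,\ell_6$ be pairwise skew lines on it.
  Consider
  \[
    Z=\{f(x_1,\ldots,x_4)+x_5\,g(x_0,\ldots,x_5)=0\},
  \]
  for a general quadratic form~$g$.
  This cubic is smooth, as the example~$g=x_0^2+x_5^2$ shows.
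  Let~$A_i\subset Z\cap\{x_5=0\}$ be the cone over~$\ell_i$ with vertex~$p=(1:0:\ldots:0)$.
  Any two of these planes meet exactly in~$p$.

  On the cubic surface, the sum of the hyperplane class and the six lines is divisible by~3.
  Taking cones shows that~$h+\sum_i[A_i]$ is divisible by~3 in~$\HH^4(Z,\ZZ)$.
  By Theorem~\ref{theorem:classification} the configuration lies in~$\cP_6(N_{\mathrm{Eck}})$.

  Now let the point and the hyperplane through it vary.
  They contribute~9 parameters, the cubic surface~19, and the form~$g$ another~21.
  The configuration determines all these choices,
  because the point is~$A_1\cap A_2$ and the hyperplane is the span of~$A_1$ and~$A_2$.
  We obtain a constructible subset of dimension~$49=55-6$,
  which is therefore dense in~$\cP_6(N_{\mathrm{Eck}})$.
  Having a common point is a closed condition, so the first statement follows.
  The second follows from Lemma~\ref{lemma:transverse}.
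\end{proof}

\section{The component \texorpdfstring{$\cP_8(N_{\mathrm{Cay}})$}{P(NCay)}: Cayley octads}
\label{section:cayley}
We describe the general point of this component
using Montesano's classical cubic line complex, attached to a net of quadrics.

\subsection{The construction}
Let~$Q=\Gr(2,4)=\{q=0\}\subset\PP^5$ be the quadric of lines in~$\PP^3$, with tautological subbundle~$\mathcal{U}$.
Let~$V\subset\HH^0(\PP^3,\cO(2))$ be a general net.
Its base locus consists of eight distinct points~$p_1,\ldots,p_8$, a \emph{Cayley octad}.
The lines through~$p_i$ form a plane~$A_i\subset Q$, and these planes meet pairwise in a point.

The determinant of the restriction map
\[
  \varphi\colon V\otimes\cO_Q\to\Sym^2\mathcal{U}^\vee
\]
is a section of~$\cO_Q(3)$. Lift it to a cubic form~$c$ on~$\PP^5$, and let~$G=\{q=c=0\}$.
The threefold~$G$ consists of the lines which lie on some quadric of the net, and it contains the planes~$A_i$.

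Since~$V$ is general and~$\Sym^2\mathcal{U}^\vee$ is globally generated,
$\varphi$ has rank at most one at only finitely many points, and
\[
  \widetilde{G}=\{(\ell,[f])\in Q\times\PP(V)\mid f|_\ell=0\}
\]
is smooth of pure dimension three.
The projection~$\widetilde{G}\to G$ is an isomorphism where~$\varphi$ has rank two.
Its other fibres are lines, as~$\varphi$ is nowhere zero.
So~$G$ is a complete intersection with isolated singularities.
It follows that~$G$ is integral of degree~6, and that~$\widetilde{G}$ is irreducible.

A general~$f\in V$ defines a smooth quadric which contains none of the lines~$\overline{p_ip_j}$.
Either ruling of it is a conic~$\Gamma\subset G$.
This conic meets each~$A_i$ in exactly one point, and the eight points are distinct.
These conics sweep out a dense subset of~$G$.

\begin{lemma}
  \label{lemma:cayley}
  For a general linear form~$\lambda$, the cubic~$Z=\{c+\lambda q=0\}$ is smooth,
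  and~$(Z;A_1,\ldots,A_8)$ lies in~$\cP_8(N_{\mathrm{Cay}})$.
\end{lemma}

\begin{proof}
  By Bertini's theorem~$Z$ is smooth outside~$G$.
  Along~$G$ its equation has differential~$\mathrm{d}c+\lambda\,\mathrm{d}q$.
  This is non-zero at the smooth points of~$G$.
  It is also non-zero at the finitely many singular points, because~$\mathrm{d}q\neq0$ and~$\lambda$ is general.

  On~$\widetilde{G}$ the map~$\varphi$ factors through the rank two bundle~$\overline{V}$ with fibres~$V/\CC f$.
  The resultant of two binary quadratic forms then gives a section of~$\mathcal{L}^{\otimes2}$, where
  \[
    \mathcal{L}=\det\overline{V}^\vee\otimes\cO_Q(2).
  \]
  It vanishes at~$(\ell,[f])$ precisely when~$\ell$ contains a base point of the net.
  So its divisor is~$\sum_im_i\widetilde{A}_i$ with~$m_i\geq1$,
  where~$\widetilde{A}_i$ is the strict transform of~$A_i$.
  The curve~$\Gamma\times\{[f]\}\subset\widetilde{G}$ meets every~$\widetilde{A}_i$,
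  and~$\mathcal{L}^{\otimes2}$ has degree~8 on it.
  Hence~$m_i=1$ for all~$i$.
  Pushing forward to~$Z$, we find that~$\sum_i[A_i]$ is divisible by~2.
  Now apply Theorem~\ref{theorem:classification}.
\end{proof}

\subsection{Density}
\begin{proposition}
  \label{proposition:cayley}
  The component~$\cP_8(N_{\mathrm{Cay}})$ does not meet~$\cF_8$.
\end{proposition}

\begin{proof}
  The construction can be carried out for any smooth quadric~$Q\subset\PP^5$ and either of its families of planes.
  There are~20 parameters for~$Q$, 21 for the net, and~6 for~$\lambda$.

  We claim that the configuration determines these choices.
  A quadric~$Q'$ containing all the planes meets a general conic~$\Gamma$ in at least eight points.
  So it contains~$\Gamma$, and therefore~$G$.
  As~$G$ has degree~6, this forces~$Q'=Q$.
  The planes then determine the points~$p_i$, these determine the net,
  and finally~$Z$ determines~$\lambda$.

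  So the configurations of Lemma~\ref{lemma:cayley} form a constructible subset of dimension~$47=55-8$,
  which is dense in~$\cP_8(N_{\mathrm{Cay}})$.
  None of them lies in~$\cF_8$:
  otherwise Lemma~\ref{lemma:transverse} and \eqref{equation:degree}
  would give~$-K_X\cdot\widetilde{\Gamma}\leq 6-8<0$.
  As~$\cF_8$ is open by Lemma~\ref{lemma:open}, it misses the whole component.
\end{proof}

Theorem~\ref{theorem:components} now follows from Lemma~\ref{lemma:local},
Theorem~\ref{theorem:classification},
and Propositions~\ref{proposition:segre}, \ref{proposition:eckardt} and~\ref{proposition:cayley}.

\section{The component \texorpdfstring{$\cP_s(M)$}{P(M)}: the Fano fourfolds}
\label{section:main}
It remains to show that no component of~$\cF_s$ consists entirely of nodal cubics.
We do so by counting moduli of K3 surfaces.

\subsection{Projection from a node}
We use a classical construction, see \cite[\S4.2]{Has00}.
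Let~$Z$ be a cubic fourfold whose singularities are~$k\geq1$ nodes, one of which is~$p=(1:0:\ldots:0)$.
Then
\[
  Z=\{x_0\,q(x_1,\ldots,x_5)+c(x_1,\ldots,x_5)=0\},
\]
where~$q$ defines a smooth quadric in~$\PP^4$.
Put~$S=\{q=c=0\}\subset\PP^4$.
Projection from~$p$ identifies~$\Bl_pZ$ with~$\Bl_S\PP^4$.
Let~$\widetilde{Z}$ be the blowup of~$Z$ in all its nodes.

\begin{lemma}
  \label{lemma:projection}
  The following hold.
  \begin{enumerate}
    \item The surface~$S$ is a sextic K3 surface whose singularities are~$k-1$ nodes.
      With its polarization, it determines~$(Z,p)$ up to projective equivalence.
    \item The cubic~$Z$ contains only finitely many planes.
    \item If~$\widetilde{S}$ is the minimal resolution of~$S$,
      then~$\HH^4(\widetilde{Z},\QQ)\cong\QQ(-2)\oplus\HH^2(\widetilde{S},\QQ)(-1)$ as Hodge structures.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Near a point of~$S$ we can use~$q$ as one of the local coordinates on~$\PP^4$.
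  The blowup~$\Bl_S\PP^4$ is given by~$\alpha q+\beta c=0$ with~$(\alpha:\beta)\in\PP^1$.
  It is smooth where~$\beta=0$.
  Where~$\beta=1$, a translation of~$\alpha$ turns the equation into~$\alpha q+c|_{q=0}=0$.
  So the singular points of~$\Bl_pZ$ correspond bijectively to those of~$S$, and nodes correspond to nodes.
  The embedding~$S\subset\PP^4$ is given by a complete linear system.
  It determines~$q$ up to a scalar, and~$c$ up to a scalar and multiples of~$q$.
  These ambiguities are absorbed by a change of the coordinate~$x_0$. This proves~(1).

  The planes through~$p$ are the cones over lines in~$S$.
  Any other plane is the graph of a linear form~$\lambda$ on a plane~$\Pi\subset\PP^4$ on which~$\lambda q+c$ vanishes.
  A smooth quadric threefold contains no plane.
  So~$\Pi$ determines~$\lambda$, and~$\Pi\cap\{q=0\}$ is a conic in~$S$.
  The support of this conic determines~$\Pi$:
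  for a double line, $\Pi$ is its polar plane with respect to~$q$.
  As~$S$ is not uniruled, it contains only finitely many lines and conics. This proves~(2).

  For~(3) we compute in the Grothendieck ring of varieties, with~$\LL=[\mathbb{A}^1]$.
  We have~$[\Bl_pZ]=[\PP^4]+\LL[S]$ and~$[\widetilde{S}]=[S]+(k-1)\LL$.
  Moreover~$\widetilde{Z}$ is obtained from~$\Bl_pZ$ by replacing~$k-1$ points by smooth quadric threefolds. Thus
  \[
    [\widetilde{Z}]=[\PP^4]+\LL[\widetilde{S}]+(k-1)(\LL+\LL^3).
  \]
  Now pass to the Grothendieck group of polarizable Hodge structures and take the part of weight~4.
  This gives the isomorphism, as that category is semisimple.
\end{proof}

\begin{lemma}
  \label{lemma:picard-rank}
  If~$Z$ belongs to a configuration in~$\cF_s$, then~$\widetilde{S}$ has Picard rank at least~$s+1$.
\end{lemma}

\begin{proof}
  By Lemma~\ref{lemma:projection}(3) it suffices to find~$s+2$ independent algebraic classes in~$\HH^4(\widetilde{Z},\QQ)$.
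  Let~$k_i$ be the number of nodes on~$A_i$, so that~$\sum_ik_i=k$ by Lemma~\ref{lemma:transverse}.
  The nodes on~$A_i$ form a finite set cut out by conics, so~$k_i\leq4$.

  Let~$\widetilde{A}_i\subset\widetilde{Z}$ be the strict transform of~$A_i$,
  and let~$e$ be the sum of its~$k_i$ exceptional curves.
  Its normal bundle in~$\widetilde{Z}$ is the kernel of a surjection~$\cO(H-e)^{\oplus3}\to\cO(3H-2e)$.
  Computing the second Chern class gives
  \[
    [\widetilde{A}_i]^2=3(H-e)^2-3(H-e)(3H-2e)+(3H-2e)^2=3-k_i.
  \]
  For a node~$x$, let~$d_x\in\HH^4(\widetilde{Z},\QQ)$ be the square of the class of the exceptional quadric over~$x$.
  The classes~$d_x$ are orthogonal to each other and to~$h$, and~$d_x^2=-2$.
  The product~$d_x\cdot[\widetilde{A}_i]$ is~$-1$ if~$x\in A_i$, and~$0$ otherwise.
  Hence the classes
  \[
    a_0=h,\qquad a_i=[\widetilde{A}_i]-\tfrac12\sum_{x\in A_i}d_x\quad(1\leq i\leq s)
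  \]
  are orthogonal to all the~$d_x$.
  Put~$k_0=0$. As the configuration is transverse, we get
  \[
    a_i^2=3-\tfrac12k_i,\qquad a_i\cdot a_j=1\quad(i\neq j).
  \]
  So the Gram matrix of the~$a_i$ is the all-ones matrix plus a diagonal matrix with entries~$2-k_i/2$.
  It is positive definite on the indices with~$k_i\leq3$,
  and there are at most~$\lfloor k/4\rfloor$ other indices.
  Together with the~$d_x$ we have found at least
  \[
    k+s+1-\lfloor k/4\rfloor\geq s+2
  \]
  independent classes.
\end{proof}

\begin{proposition}
  \label{proposition:smoothing}
  The open subset~$\cF_s\cap\cP_s$ is dense in~$\cF_s$.
\end{proposition}

\begin{proof}
  Suppose that all cubics in some irreducible component of~$\cF_s$ are singular.
  Let~$W$ be the variety of configurations in this component together with a choice of node.
  By Lemma~\ref{lemma:open} and \eqref{equation:lower-bound}, we have~$\dim W\geq55-s$.

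  Projection from the node gives a morphism from~$W$
  to the coarse moduli space of sextic K3 surfaces with at most rational double points.
  By Lemma~\ref{lemma:projection}, each fibre lies in finitely many~$\PGL_6$-orbits.
  The image therefore has dimension at least~$55-s-35=20-s$.

  On the other hand, by the Torelli theorem for K3 surfaces \cite[Chapter~6]{Huy16},
  the surfaces whose minimal resolution has Picard rank at least~$s+1$
  lie in a countable union of subvarieties of dimension at most~$19-s$.
  This union contains the image of~$W$ by Lemma~\ref{lemma:picard-rank}, which is a contradiction.
\end{proof}

\subsection{Proof of the classification}
\label{subsection:conclusion}

\begin{theorem}
  \label{theorem:irreducible}
  For~$1\leq s\leq8$ the space~$\cF_s$ is irreducible of dimension~$55-s$,
  and~$\cF_s\cap\cP_s$ is a dense open subset of both~$\cF_s$ and~$\cP_s(M)$.
\end{theorem}

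\begin{proof}
  By Theorem~\ref{theorem:components},
  the intersection lies in~$\cP_s(M)$, which is irreducible of dimension~$55-s$.
  It is open by Lemma~\ref{lemma:open}, and non-empty by Theorem~\ref{theorem:secci}.
  It is dense in~$\cF_s$ by Proposition~\ref{proposition:smoothing}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
  By Theorem~\ref{theorem:casagrande}, a fourfold as in the statement has~$\rho\in\{7,8,9\}$,
  and is a fibre of the smooth projective family over~$\cF_s$ from Lemma~\ref{lemma:open}, where~$s=\rho-1$.
  The base is irreducible by Theorem~\ref{theorem:irreducible}.

  Conversely, let~$X$ be a fibre of this family,
  or more generally a Fano fourfold connected to such a fibre by smooth families of Fano fourfolds.
  It is a deformation of Secci's example from Theorem~\ref{theorem:secci}.
  So it has Picard rank~$s+1$ and~$\mathrm{h}^{3,1}(X)=1$.
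  In particular it is not a product of del Pezzo surfaces.
  A smooth Fano variety has no small elementary contraction precisely when its nef and movable cones agree.
  Both cones are locally constant in smooth families of Fano varieties \cite{Wis09,dFH11}.
  Hence~$X$ has no small elementary contraction.

  A Fano variety has only finitely many contractions,
  so each isomorphism class corresponds to finitely many~$\PGL_6$-orbits in~$\cF_s$.
  Smooth cubics have finite automorphism groups.
  The number of moduli is therefore~$55-s-35=21-\rho$.
  This proves~(1), and~(2) follows from Theorem~\ref{theorem:irreducible}.
\end{proof}

\begin{remark}
  At a very general point of~$\cF_s$ the lattice of integral Hodge classes of~$Z$ is~$M$.
  By \eqref{equation:form} and Proposition~\ref{proposition:planes},
  the cubic then contains no planes other than~$A_1,\ldots,A_s$.
  Secci shows in \cite{Sec26} that a smooth cubic through eight general tangent planes of a Veronese surface
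  contains a ninth plane.
  The Fano fourfolds obtained from those cubics are thus special members of the family of Picard rank~9.
\end{remark}

\end{document}
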